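# A short proof of the order-uniform sample complexity of Rényi entropy estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adibi and Krysta determined the sample complexity of estimating Rényi entropy to fixed accuracy, with constants independent of the alphabet size and of the real order $\alpha>1$. We give a short, self-contained proof of their full theorem. For the upper bound we replace polynomial approximation by averaging over a random dilation. This turns an elementary piecewise function into an entire function and preserves its pointwise bounds. For the lower bound we match moments exactly and then, if necessary, add one atom.

## 1. Introduction

### 1.1 The theorem

For a distribution $p$ on $k$ symbols let $H_\alpha(p)=-\frac1{\alpha-1}\log\sum_ip_i^\alpha$ and $H_\infty(p)=-\log\max_ip_i$. Let $S_\alpha(k,\varepsilon)$ be the least number of i.i.d. samples from which some estimator, possibly randomized, finds $H_\alpha(p)$ within $\varepsilon$ with probability at least $2/3$ for every $p$. Put
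$$\beta=\alpha-1,\quad m=\lfloor\alpha\rfloor,\quad \gamma=\alpha-m,\quad \delta=1-\gamma,\quad h=\gamma\delta,\quad E=2\varepsilon\beta .$$
For noninteger $1<\alpha<\log k$ let $\Psi=\gamma^{1+1/\delta}\delta^{1+1/\gamma}$, $\mathcal Q^2=\Psi k^{1/\alpha}e^{-E/h}/(\alpha\beta)^2$, and
$$X=\inf\Big\{x\ge1:\ \frac{\alpha h}{\beta}\,x^\alpha\Big[1+\log\frac{x(1+\log x)}{\mathcal Q^2}\Big]_+\ge1\Big\}.$$
For integer $2\le\alpha<\log k$ let $X=\max\{1,(2\varepsilon\alpha)^{-1/\alpha}\}$. Finally set
$$R=\alpha k^{1-1/\alpha}X\quad(1<\alpha<\log k),\qquad R=k\log k\quad(\log k\le\alpha\le\infty).$$

**Theorem** (Adibi and Krysta [1, Theorem 2.1]). *For every $0<\varepsilon<1/2$ there are $c_\varepsilon,C_\varepsilon,K_\varepsilon>0$ such that, for all $k\ge K_\varepsilon$ and all $1<\alpha\le\infty$,*
$$c_\varepsilon R\le S_\alpha(k,\varepsilon)\le C_\varepsilon R .$$

The difficulty is the factor $e^{-E/h}$. Near an integer, changing $\varepsilon$ by a constant factor can change $R$ by an unbounded factor. Both bounds must therefore be proved at exactly the accuracy $\varepsilon$.

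### 1.2 Previous results

Shannon entropy needs $\Theta(k/\log k)$ samples at fixed accuracy [7, 4, 9]. Acharya, Orlitsky, Suresh and Tyagi [3] proved the rate $k^{1-1/\alpha}$ for fixed integer orders and the upper bound $O(k/\log k)$ for fixed noninteger $\alpha>1$. Wang [8] settled fixed noninteger orders, including the dependence on $\varepsilon$, with constants depending on $\alpha$.

Adibi and Krysta [2] treated growing integer orders and min-entropy. Skórski [6] found the integer-order rate jointly in all parameters.

None of these gives matching bounds for all noninteger orders that vary with $k$. The only proof of the full theorem that I know is that of [1]. It occupies seven appendices containing more than forty numbered statements.

### 1.3 What is new

The contribution is the proof, which has three new ingredients.

1. **Smoothing by dilation** (Lemma 2). It replaces the polynomial endpoint profiles of [1] and their calibration. The constant $\Psi$ comes directly from the AM–GM inequality. Integer orders need no separate argument.
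2. **One variance bound from Cauchy's estimate** (Lemma 3). It uses only the growth of an entire function. It replaces the coefficient-by-coefficient analysis, and it also covers $\alpha\downarrow1$. Frequent symbols are handled by plug-in, without Gamma-function statistics.
3. **One added atom** (Section 5.5). It replaces the perturbed interpolation and the analysis of a moment defect in the lower bound.

Several ideas are borrowed. Sample splitting, factorial estimators and moment matching are standard [3, 4, 9]. From [1] I take the use of the two integers adjacent to $\alpha$ with a pointwise margin, the removal of the linear term near order one, and the Poisson priors built from a product of two Chebyshev extrapolation formulas. The hidden-coordinate bound follows [1, 2, 6]. The smoothing kernel is of Jackson's type. No result of these papers is assumed.

## 2. Preliminaries

The letters $c,C$ denote positive constants that depend only on $\varepsilon$ and may change from line to line. Throughout, $k$ is large in terms of $\varepsilon$, and $o(1)$ is uniform in $\alpha$. Auxiliary letters are local to the argument in which they are introduced.

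### 2.1 The rate

Let $1<\alpha<\log k$. For $x\ge1$ put
$$\theta=\alpha xk^{-1/\alpha},\qquad L=\alpha(1+\log x),\qquad v=\frac\beta\alpha x^{-\alpha}.$$
Rearranging the definition shows that $X$ is the least $x\ge1$ satisfying
$$\big(e\beta^2\theta L/\Psi\big)^h\ \ge\ e^{v-E}.\tag{1}$$
This includes integer $\alpha$ if the left side is then read as $1$. From now on $\theta,L,v$ are evaluated at $x=X$. Equality holds in (1) if $X>1$. We have
$$R=k\theta,\qquad P_0:=k\theta^\alpha=(\alpha X)^\alpha,\qquad e^L=(eX)^\alpha .$$
For noninteger $\alpha$ we also have $\Psi/h^2=\gamma^{\gamma/\delta}\delta^{\delta/\gamma}\in[e^{-2},1]$.

**Lemma 1.** *We have $\theta L\le\alpha^2$, and hence $\theta\le\alpha$ and $L\le2\log k$. If $\alpha<3/2$, then $\theta L\asymp1$, $X\ge ck^{1/3}$, $L\asymp\log k$ and $R\asymp k/\log k$.*

*Proof.* Note that $\theta L=\alpha^2k^{-1/\alpha}x(1+\log x)$. Consider the $x$ with $x(1+\log x)=k^{1/\alpha}$. There $v\le\beta k^{-1/2}\le E$, while the left side of (1) is at least $1$ because $\Psi\le h^2\le\beta^2$. So $X\le x$, which gives the first sentence.

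If $\alpha<3/2$, then $\Psi\asymp\beta^2$ and $|v-E|\le\beta\le2h$. So (1) gives $\theta L\ge c$, whence $X^2\ge ck^{2/3}$. In particular equality holds in (1), and $\theta L\asymp1$. The other claims follow. ∎

### 2.2 Classical facts

Write $(N)_j=N(N-1)\cdots(N-j+1)$. For $N\sim\mathrm{Poi}(\lambda)$ we use the identity $\mathbb E[(N)_jf(N)]=\lambda^j\,\mathbb Ef(N+j)$ and the Chernoff bounds
$$\mathbb P(N\ge t)\le(e\lambda/t)^t,\qquad \mathbb P(N\le t)\le2^te^{-\lambda/2},\qquad \mathbb P(|N-\lambda|\ge t)\le2e^{-t^2/(2(\lambda+t))}.$$
Integrating the last bound gives
$$\mathbb E|N-\lambda|^\alpha\le\big(C\alpha(\lambda+\alpha)\big)^{\alpha/2}.\tag{2}$$
We also use the Poincaré inequality $\operatorname{Var}f(N)\le\lambda\,\mathbb E\big(f(N+1)-f(N)\big)^2$; see, for example, [5].

The Chebyshev polynomial $T_d$ satisfies $T_d(\cosh t)=\cosh dt$. On $[-1,1]$ it satisfies $|T_d|\le1$ and $|T_d'|\le d^2$. Its Taylor coefficients at $1$ are nonnegative, and $T_d''(1)=d^2(d^2-1)/3$. By Bernstein's growth inequality, a polynomial of degree at most $m$ that is bounded by $1$ on $[-1,1]$ has modulus at most $(1+2|z|)^m$ on $\mathbb C$.

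### 2.3 Poissonization

For nonzero $\lambda\in[0,\infty)^k$ put
$$H_\alpha(\lambda):=H_\alpha(\lambda/\|\lambda\|_1)=\frac\alpha\beta\log\frac{\|\lambda\|_1}{\|\lambda\|_\alpha},$$
with $\alpha/\beta=1$ if $\alpha=\infty$. Observing independent counts $N_i\sim\mathrm{Poi}(\lambda_i)$ is equivalent to observing $\mathrm{Poi}(\|\lambda\|_1)$ samples from $\lambda/\|\lambda\|_1$.

For the upper bound, let $n=DR$ with $D\ge2$ a large constant, and let $\lambda=np$. It suffices to succeed with probability $3/4$ from independent counts $N_i,N_i'\sim\mathrm{Poi}(\lambda_i)$. Indeed $R\to\infty$ uniformly, so $\lceil3n\rceil$ samples simulate these counts with probability $1-o(1)$. By convexity, for $\alpha<\log k$,
$$P:=\sum_i\lambda_i^\alpha\ge D^\alpha P_0 .$$

## 3. Two lemmas on entire functions

In this section $1<\alpha<\log k$.

**Lemma 2 (smoothing).** *There are an absolute constant $C_0\ge1$ and a random variable $\tau>0$, with $\mathbb E\tau=1$ and $\mathbb E\tau^2,\mathbb E\tau^{-1}\le C_0$, such that the following holds for $b=C_0/L$. Let $\phi:[0,\infty)\to\mathbb R$ be measurable and agree on $[0,b]$ with a polynomial of degree at most $2$. Suppose that $|\phi(y)-\phi(0)|\le\Gamma(1+y/b)$. Then*
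$$\Phi(\lambda)=\mathbb E\big[\tau^\gamma\phi(\lambda/\tau)\big]$$
*extends to an entire function, and*
$$|\Phi(z)-\Phi(0)|\le C\,\Gamma\min(1,|z|/b)\,e^{\sqrt{L|z|}/3}.$$

*Proof.* The function $K(z)=(\sin\sqrt z/\sqrt z)^{12}$ is entire. It satisfies $|K(z)|\le e^{12\sqrt{|z|}}$, and $0\le K(t)\le\min(1,t^{-6})$ for $t>0$. Give $\tau$ the density $\rho\,t^{2-\gamma}K(\sigma t)$, choosing $\rho,\sigma$ so that its mass and mean are both $1$. The integrals $\int_0^\infty t^qK(t)\,dt$ for $0\le q\le4$ lie between two positive absolute constants. Hence so do $\rho$, $\sigma$, and $\mathbb E\tau^q$ for $\gamma-2\le q\le2$.

Subtracting a constant and rescaling, assume $\phi(0)=0$ and $b=\Gamma=1$. Write $\phi=Q+\Delta$, where $Q$ is the given polynomial. Then $Q(0)=0$ and $Q$ has bounded coefficients. Also $\Delta=0$ on $[0,1]$ and $|\Delta(y)|\le Cy^2$. Substituting $t=\lambda/y$ gives
$$\Phi(\lambda)=\mathbb E\big[\tau^\gamma Q(\lambda/\tau)\big]+\rho\lambda^3\int_1^\infty\Delta(y)\,K(\sigma\lambda/y)\,\frac{dy}{y^4}.$$
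Both terms are entire, and $|\Phi(z)|\le C_1\min(1,|z|)e^{C_1\sqrt{|z|}}$ with $C_1$ absolute. Undo the scaling and take $C_0\ge9C_1^2$ large enough. ∎

An entire function $G(z)=\sum_jg_jz^j$ with real coefficients has the unbiased estimator $g(N)=\sum_jg_j(N)_j$, which is a finite sum. We use it only on symbols that look rare. For a constant $J\ge1$ put
$$I_i=\mathbf 1\{N_i'\le3J\alpha\},\qquad W=\sum_iI_i\big(g(N_i)-G(\lambda_i)\big).$$
Errors will be measured against the *margin*
$$M=\sum_i\lambda_i^\alpha\,\omega(\lambda_i),\qquad \omega(\lambda)=\min\{1,\ X^{-\alpha}+\theta/\lambda+L\lambda\},\qquad\omega(0)=1.$$

**Lemma 3 (variance).** *If $|G(z)|\le\Gamma(\theta+|z|)^\alpha e^{\sqrt{L|z|}/3}$ on $\mathbb C$, then*
$$\mathbb EW^2\le C_J^\alpha\,\Gamma^2P_0(P_0+M),$$
*where $C_J$ depends only on $J$.*

*Proof.* Take $\Gamma=1$ and consider one coordinate with mean $\lambda>0$. By Vandermonde's identity,
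$$\mathbb E(N)_j^2=\lambda^j\,\mathbb E(N+j)_j\le\lambda^j(\lambda+j)^j .$$
Apply Cauchy's estimate to $g_j$ on the circle of radius $r_j=2\sqrt{\lambda(\lambda+j)}$. The triangle inequality in $L^2$ gives
$$\big(\mathbb Eg(N)^2\big)^{1/2}\le\sum_{j\ge0}2^{-j}(\theta+r_j)^\alpha e^{\sqrt{Lr_j}/3}.$$
Put $s=\min(1,\sqrt\lambda)$ and $y=\lambda+j+1$. Then $r_j\le2sy$, so $\sqrt{Lr_j}/3\le Ls/2+y/9$. Since $\theta\le\alpha$,
$$(\theta+r_j)^2\le8(\theta+\lambda)(\alpha+y)\le32\alpha(\theta+\lambda)\,e^{y/(4\alpha)} .$$
As $\frac18+\frac19<\frac14$ and $e^{1/4}<2$, summing over $j$ gives
$$\mathbb Eg(N)^2\le C\big(32\alpha(\theta+\lambda)\big)^\alpha e^{Ls}e^{\lambda/2}.$$
Now $\mathbb EI\le8^{J\alpha}e^{-\lambda/2}$, and
$$e^{Ls}\le2\cosh Ls\le2+s^2e^L\le3(eX)^\alpha\omega(\lambda).$$
Hence $\mathbb E[I\,g(N)^2]\le C_J^\alpha P_0\big(\theta^\alpha+\lambda^\alpha\omega(\lambda)\big)$. The summands of $W$ are independent and centered, and they vanish when $\lambda_i=0$. Sum over $i$. ∎

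## 4. Upper bounds

### 4.1 Approximating $\lambda^\alpha$

**Proposition 4.** *Let $3/2\le\alpha<\log k$. There is an entire $G$ that satisfies the hypothesis of Lemma 3 with $\Gamma=C^\alpha$ and, for all $\lambda\ge0$,*
$$e^{-E}\lambda^\alpha\big(1+c\,\omega(\lambda)\big)-(C\theta)^\alpha\ \le\ G(\lambda)\ \le\ \lambda^\alpha\big(1-c\,\omega(\lambda)\big)+(C\theta)^\alpha.\tag{3}$$

*Proof.* Put $\eta=\varepsilon/40$ and $\kappa=e^{-E+\varepsilon v/2}$, so that $\kappa\le e^{-\varepsilon\beta}\le1-10\eta$. For $\lambda>0$ let
$$u=\frac a\lambda,\qquad w=\frac{\eta\lambda}b,\qquad\text{where}\quad a=e\eta^{-3}C_0\beta^2\theta,\quad b=C_0/L .$$
Then $\eta^2uw=e\beta^2\theta L$ for every $\lambda$.

*Step 1: two monomials.* Let $A=(u/\gamma)^\gamma$ and $B=(w/\delta)^\delta$, with $A=1$ if $\gamma=0$. Thus $\lambda^\alpha A$ and $\lambda^\alpha B$ are multiples of $\lambda^m$ and $\lambda^{m+1}$. We claim that
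$$\min\{1,\ \kappa+(1-\eta)(u+w)\}\ \le\ A+B\ \le\ 1+u+w.\tag{4}$$
AM–GM gives $A\le u+\delta$ and $B\le w+\gamma$, which proves the upper bound.

If $A+B<1$, then $\gamma>0$, $u\le\gamma A$ and $w\le\delta B$. By AM–GM and (1),
$$\begin{aligned}A+B-(1-\eta)(u+w)&\ge(\delta+\eta\gamma)A+(\gamma+\eta\delta)B\ \ge\ \eta^\gamma A+\eta^\delta B\\&\ge\Big(\frac{\eta^\gamma A}{\delta}\Big)^{\delta}\Big(\frac{\eta^\delta B}{\gamma}\Big)^{\gamma}=\Big(\frac{\eta^2uw}{\Psi}\Big)^h\ge\kappa .\end{aligned}$$
This proves (4).

*Step 2: cut off large $\lambda$.* Define
$$F(\lambda)=\begin{cases}(A+B)\big(1-(1+\eta)w\big),&\lambda\le b,\\ 1-\eta,&\lambda>b.\end{cases}$$
With $\bar u=\min(u,\eta)$ and $\bar w=\min(w,\eta)$ we have
$$\kappa+(1-\eta)\bar u+\eta\bar w\ \le\ F\ \le\ 1+u-\eta\bar w.\tag{5}$$
This is clear for $\lambda>b$. For $\lambda\le b$ we have $\bar w=w$, and the upper bound follows from (4). Also by (4), $A+B$ is at least $\kappa+(1-\eta)(\bar u+w)$, a number which is at most $1-8\eta$. Multiplying that number by $1-(1+\eta)w$ lowers it by at most $(1-2\eta)w$. This gives the lower bound.

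*Step 3: smooth.* Let $\bar F(\lambda)=\mathbb EF(\lambda/\tau)$. We average (5) with $u,w$ replaced by $u\tau,w/\tau$.

Since $\mathbb P(\tau\le2)\ge1/2$, we have $\mathbb E\min(w/\tau,\eta)\ge\bar w/4$. Put $u'=\kappa u/(1-10\eta)\le u$. From $\min(t,\eta)\ge t-t^2/\eta$ we get
$$\mathbb E\min(u\tau,\eta)\ge\mathbb E\min(u'\tau,\eta)\ge(1-\eta)u',$$
provided that $u'\le\eta^2/C_0$. Since $\kappa m^2\le C$, this proviso holds whenever $u\le cm^2$. In that range, therefore,
$$\kappa\big(1+(1+8\eta)u\big)+\eta\bar w/4\ \le\ \bar F\ \le\ 1+u-\eta\bar w/4.\tag{6}$$

*Step 4: divide by about $1+u$.* We use the classical Chebyshev approximation of a reciprocal. Put $q=m+1$, $\varrho=\eta q^2/8$ and $y=(1+4\eta)u$, and let
$$U(u)=\frac1{1+y}\Big(1+\frac{1-T_q(1-y/\varrho)}{T_q(1+1/\varrho)-1}\Big).$$
The bracket vanishes at $y=-1$, so $U$ is a polynomial of degree $m$.

Let $0\le y\le2\varrho$. The inner numerator lies between $0$ and $\min(2,8y/\eta)$. The inner denominator is at least $q^4/(8\varrho^2)=8/\eta^2$. So the bracket lies in $[1,1+\eta\min(1,y)]$. Consequently, for $u\le cm^2$,
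$$\frac1{1+(1+4\eta)u}\le U(u)\le\frac1{1+(1+\eta)u}.\tag{7}$$
Multiplying (6) by (7) gives
$$\kappa(1+c\chi)\le U(u)\bar F(\lambda)\le1-c\chi,\qquad \chi=\frac{u+\bar w}{1+2u}\ge c\min\{1,\theta/\lambda+L\lambda\}.$$
Define
$$G(\lambda)=e^{-\varepsilon v/4}\lambda^\alpha U(u)\bar F(\lambda).$$
Since $v\ge X^{-\alpha}/3$, (3) holds whenever $u\le cm^2$. As $\beta\le m$, this covers all $\lambda\ge C\theta$.

*Step 5: $G$ is entire.* The function $\phi(y)=y^\gamma F(y)$ is a quadratic on $[0,b]$, and $0\le\phi(y)\le4(a+y)^\gamma$. Apply Lemma 2 with $\Gamma=4(a+b)^\gamma$. It shows that $\Phi(\lambda)=\lambda^\gamma\bar F(\lambda)$ is entire, with
$$|\Phi(z)|\le C(a+|z|)^\gamma e^{\sqrt{L|z|}/3}.$$
By (7) and Bernstein's inequality, the polynomial $z^mU(a/z)$ has modulus at most $(3|z|+Ca/m^2)^m$. Since $a\le Cm^2\theta$, the function
$$G(z)=e^{-\varepsilon v/4}z^mU(a/z)\Phi(z)$$
is entire and has the required growth.

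Finally, for $\lambda\le C\theta$, this growth bound and $\theta L\le\alpha^2$ give $|G(\lambda)|\le(C\theta)^\alpha$. So (3) holds there too. ∎

### 4.2 Orders $3/2\le\alpha<\log k$

Take $G$ from Proposition 4 and set
$$\widehat P=\sum_i\Big[I_i\,g(N_i)+(1-I_i)\,e^{-E/2}N_i^\alpha\Big].$$
We show that $e^{-E}P\le\widehat P\le P$ with probability at least $3/4$. On that event $-\beta^{-1}\log(\widehat P/n^\alpha)-\varepsilon$ is within $\varepsilon$ of $H_\alpha(p)$.

Convexity gives $(x+y)^\alpha\le t^{-\beta}x^\alpha+(1-t)^{-\beta}y^\alpha$ for $x,y\ge0$ and $0<t<1$. With $t=e^{-\varepsilon/2}$ this yields
$$e^{-3E/4}\lambda^\alpha-C^\alpha|N-\lambda|^\alpha\le e^{-E/2}N^\alpha\le e^{-E/4}\lambda^\alpha+C^\alpha|N-\lambda|^\alpha .$$
Use this when $I_i=0$, recalling that $E\ge\varepsilon$. Use (3) when $I_i=1$. Whatever the values of the $I_i$, we obtain
$$e^{-E}(P+cM)-\mathrm{Err}\ \le\ \widehat P\ \le\ P-cM+\mathrm{Err},\tag{8}$$
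where
$$\mathrm{Err}=|W|+C^\alpha(P_0+V),\qquad V=\sum_i(1-I_i)|N_i-\lambda_i|^\alpha .$$
It remains to compare $V$ and $P_0$ with $M$.

*Claim 1: $\mathbb EV\le(C/\sqrt J)^\alpha M$.* If $\lambda\ge J\alpha$, then $\omega(\lambda)=1$, and (2) gives $\mathbb E|N-\lambda|^\alpha\le(C\lambda/\sqrt J)^\alpha$. If $\lambda<J\alpha$, then (2) gives the bound $(C\alpha\sqrt J)^\alpha$, while
$$\mathbb P(I=0)\le\Big(\frac\lambda{J\alpha}\Big)^{\alpha+1}\le\Big(\frac\lambda{J\alpha}\Big)^{\alpha}\omega(\lambda).$$
The claim follows from the independence of $I$ and $N$.

*Claim 2: $M\ge c(D/2)^{\alpha/2}P_0$.* We first show that $\omega(\lambda)\ge c(\theta/\lambda)^{\min(1,\beta)}$ for $\lambda\ge\theta$. This is clear if $\beta\ge1$ or $L\lambda\ge1$. Otherwise $\gamma=\beta\ge1/2$ and $\theta L\le\theta/\lambda\le1$, so
$$\omega(\lambda)\ge\theta/\lambda\ge(\theta/\lambda)^\beta(\theta L)^\delta\ge(\theta/\lambda)^\beta(\theta L)^{2h}.$$
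In this case (1) gives $(\theta L)^h\ge e^{-E}(\Psi/e)^h\ge c$, as needed.

The coordinates with $\lambda_i\ge D\theta/2$ have total mass at least $n/2=Dk\theta/2$. Summing over them gives $M\ge c(D/2)^{\max(1,\beta)}P_0$, which proves the claim.

By Lemma 3 and the two claims,
$$\mathbb E\,\mathrm{Err}\le\Big[(C/\sqrt J)^\alpha+(CC_JD^{-1/4})^\alpha\Big]M .$$
Since $e^{-E}\ge e^{-\alpha}$, we can choose $J$ and then $D$, depending only on $\varepsilon$, so that this is at most $ce^{-E}M/4$, with $c$ as in (8). Markov's inequality finishes the proof.

### 4.3 Orders $1<\alpha<3/2$

Here every error must carry a factor $\beta=\gamma$. Apply Lemma 2 to $\phi(y)=\max(y,b)^\beta$, with $\Gamma=\beta b^\beta$. Then $\Phi(\lambda)=\mathbb E\max(\lambda,b\tau)^\beta$. Put
$$s=\Phi(0),\qquad G(z)=z\big(\Phi(z)-s\big),\qquad f(x)=x^\alpha-sx .$$
We record three properties.

- Since $b\le1$ and $t^\beta\ge1-\beta/t$, we have $1-\beta L\le s\le1$.
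- Since $b^\beta\min(1,|z|/b)\le|z|^\beta$, Lemma 3 applies to $G$ with $\Gamma=C\beta$.
- Concavity gives $\lambda(t^\beta-\lambda^\beta)\le\beta t^\alpha$ for $t\ge\lambda$. By Lemma 1, $b\le C\theta$. Hence $0\le G(\lambda)-f(\lambda)\le\beta\,\mathbb E(b\tau)^\alpha\le C\beta\theta^\alpha$.

We have $P=sn+\sum_if(\lambda_i)$, and we estimate it by
$$\widehat P=sn+\sum_i\big[I_i\,g(N_i)+(1-I_i)f(N_i)\big].$$
The error $\widehat P-P$ is the sum of four terms.

1. The term $\sum_iI_i(G-f)(\lambda_i)$ lies in $[0,C\beta P_0]$.
2. The term $W$ has $\mathbb E|W|\le CC_J\beta\sqrt{P_0P}$, since $P_0,M\le P$.
3. The term $\sum_i(1-I_i)(\mathbb EN_i^\alpha-\lambda_i^\alpha)$ is nonnegative and has mean at most $\beta P/J$. Indeed $\mathbb EN^\alpha=\lambda\,\mathbb E(N+1)^\beta\le\lambda^\alpha+\beta\lambda^\beta$, and $\mathbb P(I=0)\le\lambda/J$.
4. The term $\sum_i(1-I_i)\big(f(N_i)-\mathbb Ef(N_i)\big)$ has second moment $o(\beta^2P^2)$.

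To prove the fourth statement, note that
$$0\le f(j+1)-f(j)\le\alpha(j+1)^\beta-s\le C\beta\big(L+(j+1)^{\beta+1/4}\big).$$
By the Poincaré inequality and $\mathbb E(N+1)^2\le(\lambda+2)^2$, the second moment is at most
$$C\beta^2\sum_i\big(L^2\lambda_i+\lambda_i^{2\alpha-1/2}\big)\le C\beta^2\big(L^2n+P^{2-1/(2\alpha)}\big).$$
This is $o(\beta^2P^2)$, because $n\le k$ and $P\ge P_0\ge ck/\log^2k$.

Recall that $P_0\le P/D$. Choosing $J$, then $D$, then $k$ large gives $\mathbb E|\widehat P-P|\le\varepsilon\beta P/8$. So $|\log(\widehat P/P)|\le\varepsilon\beta$ with probability at least $3/4$. The estimator $-\beta^{-1}\log(\widehat P/n^\alpha)$ succeeds.

### 4.4 Orders $\log k\le\alpha\le\infty$

Let $\eta=\varepsilon/8$ and $D=8/\eta^2$. By the Chernoff bound and a union bound, with probability $1-o(1)$ we have $|N_i-\lambda_i|\le\eta(\lambda_i+n/k)$ for all $i$. The constant vector with entries $n/k$ has $\ell_\alpha$ norm at most $\|\lambda\|_\alpha$. Hence $\|N-\lambda\|_\alpha\le2\eta\|\lambda\|_\alpha$, and $\frac\alpha\beta\log(n/\|N\|_\alpha)$ is within $\varepsilon$ of $H_\alpha(p)$.

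## 5. Lower bounds

We use Le Cam's method in the following form.

> **Testing principle.** Let $\lambda^0,\lambda^1$ be random vectors whose Poisson count laws are within total variation $1/5$. Let $n$ be large and $H^*$ a number. Suppose that each of the events
> $$\{\|\lambda^0\|_1\ge n,\ H_\alpha(\lambda^0)>H^*+\varepsilon\},\qquad\{\|\lambda^1\|_1\ge n,\ H_\alpha(\lambda^1)<H^*-\varepsilon\}$$
> has probability at least $0.95$. Then $S_\alpha>n/2$.

Indeed, on these events the counts supply $n/2$ samples with probability $1-o(1)$. An estimator using that many samples would give a test with total error at most $2(1/3+0.05)+o(1)<4/5$, which is impossible.

### 5.1 A hidden coordinate

Let $3/2\le\alpha\le\infty$. Put $\ell=\min(\alpha,\log k)$, $r=\lfloor e^\ell\rfloor$ and $t=10^{-5}\ell$. Let $\lambda^0$ have $r$ coordinates equal to $t$ and all others equal to $tk^{-1/\ell}$. Obtain $\lambda^1$ by multiplying one of those $r$ coordinates, chosen uniformly, by $20$.

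Both $\ell_1$ norms are at least $tk^{1-1/\ell}\ge tk^{1/3}$, so their ratio is $1+o(1)$. Also $\|\lambda^0\|_\alpha\le\|\lambda^0\|_\ell\le2et$ and $\|\lambda^1\|_\alpha\ge20t$. So the entropies differ by more than $1>2\varepsilon$.

The $\chi^2$ divergence of the mixture from the null is $(e^{361t}-1)/r$. By convexity this is at most $0.00361(e^\ell-1)/r<1/100$. Hence
$$S_\alpha\ge c\,\ell k^{1-1/\ell}.$$
This proves the lower bound for $\alpha\ge\log k$, and for $3/2\le\alpha<\log k$ whenever $X$ is at most a constant $X_0$. Integer orders are included, since there $X\le1/\varepsilon$. **From now on $\alpha<\log k$ is not an integer.**

### 5.2 Poisson priors

Write $[x]$ for the unit mass at $x$, and $\|\cdot\|$ for the total variation norm of a measure. Let $\mu$ be a finitely supported measure on $(0,\infty)$ with $\|\mu\|\le k/2$. Independently for each $x$, take $\mathrm{Poi}(\mu\{x\})$ copies of $x$. The sum of a function $\psi$ over these points has mean $\int\psi\,d\mu$ and variance $\int\psi^2d\mu$.

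With probability $1-o(1)$ there are at most $k$ points. Pad them with zeros and permute uniformly to obtain $\lambda$. Otherwise use any fixed constant vector.

By symmetry, the numbers of symbols seen exactly $j$ times, $j\ge1$, form a sufficient statistic. Up to the $o(1)$ overflow, they are independent Poisson variables with means $q_j(\mu)=\int e^{-x}x^j/j!\,d\mu$. Put
$$\operatorname{dist}(\mu,\mu')^2=\sum_{j\ge1}\Big(\sqrt{q_j(\mu)}-\sqrt{q_j(\mu')}\Big)^2.$$
The Hellinger affinity of the two Poisson product laws is $e^{-\operatorname{dist}^2/2}$. So the count laws are within total variation $\operatorname{dist}(\mu,\mu')+o(1)$.

Set $d=\lceil20L\rceil$. Suppose that $\mu-\mu'$ is supported in $(0,L]$ and annihilates $x,\dots,x^d$. Expanding $e^{-x}$ as in [9], and using $(2L)^l/l!\le e^{-l}$ for $l>d$, we get
$$\operatorname{dist}(\mu,\mu')^2\le\sum_{j\ge1}|q_j(\mu-\mu')|\le\sum_{l>d}\frac{2^l}{l!}\int x^l\,d|\mu-\mu'|\le e^{-20L}\int(x/L)^\alpha\,d|\mu-\mu'|.\tag{9}$$

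### 5.3 Matching moments

**Lemma 5.** *Let $s,A\in(0,1)$, let $q\ge1$ be an integer, and put $\Lambda=9q^2/(sA^{1/s})$. There is a finitely supported signed measure $\sigma$ on $(1,\Lambda]$ with $\|\sigma\|\le A$ such that $\nu=[1]-\sigma$ annihilates $z^s,z^{s+1},\dots,z^{s+q}$, and*
$$\int z\,d|\nu|\le3sA\Lambda .$$

*Proof.* Let $z_0<\dots<z_q$ be the extreme points of $T_q$, transported to the interval with endpoints
$$z_0=eA^{-1/s},\qquad z_q=z_0(1+2q^2/s)\le\Lambda .$$
Let $\ell_j$ be their Lagrange basis, and put $\sigma=\sum_j\ell_j(1)z_j^{-s}[z_j]$. Interpolation gives the annihilation property.

The numbers $\ell_j(1)$ alternate in sign. Interpolating the Chebyshev polynomial itself therefore gives
$$\sum_j|\ell_j(1)|=T_q\Big(1+\frac{2(z_0-1)}{z_q-z_0}\Big)\le T_q(1+s/q^2)\le\cosh\sqrt{2s}\le e^s .$$
Thus $\|\sigma\|\le e^sz_0^{-s}=A$.

Every factor in the product defining $\ell_0(1)$ is at least $1$. So the nodes other than $z_0$ carry mass at most $(e^s-1)z_0^{-s}\le sA$. Finally, $z_0\le s\Lambda$ and $1\le sA\Lambda$. Adding the three contributions bounds the integral. ∎

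Given $A,B\in(0,1)$, let $(\nu_-,\Lambda_-)$ and $(\nu_+,\Lambda_+)$ come from Lemma 5 with parameters $(\gamma,A,m)$ and $(\delta,B,d)$. Let $\rho_1$ and $\rho_0$ be the images of the positive and negative parts of $\nu_-\otimes\nu_+$ under the map
$$(y,z)\mapsto x=\frac{Lz}{\Lambda_+y}.$$
They are supported in $[a,L]$, where $a=L/(\Lambda_-\Lambda_+)$. They have three properties.

**(a)** The measures $x^{-\alpha}\rho_0$ and $x^{-\alpha}\rho_1$ have equal moments of orders $1,\dots,d$. Indeed, the difference of the $j$th moments is a multiple of $\int y^{\alpha-j}d\nu_-\int z^{j-\alpha}d\nu_+$. The first factor vanishes for $j\le m$, and the second for $m<j\le d$.

**(b)** We have $\|\rho_0\|/\|\rho_1\|\le(A+B)/(1+AB)$. Indeed, the ratio equals $(A'+B')/(1+A'B')$, where $A'\le A$ and $B'\le B$ are the ratios of negative to positive mass in $\nu_-$ and $\nu_+$. This expression is increasing in each variable on $[0,1)$.

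**(c)** We have $\|\rho_0\|+\|\rho_1\|\le4$, and $\rho_1\ge[x_0]$ with $x_0=L/\Lambda_+\in[a,1]$.

### 5.4 Orders $1<\alpha<3/2$

Here $m=1$, so for (a) the measure $\nu_-$ need only annihilate $y^\beta$. Use instead $\nu_-=[1]-A[e^4]$, with $A=e^{-4\beta}$ and $\Lambda_-=e^4$. Take $B=1/3$. Then $a\asymp1/L$, and (b) gives
$$\log\frac{\|\rho_1\|}{\|\rho_0\|}\ge2\operatorname{artanh}\frac{(1-A)(1-B)}{(1+A)(1+B)}\ge\tanh2\beta\ge1.5\beta .$$

Let $\mu_i=Zx^{-\alpha}\rho_i$, with $Z$ chosen so that the common first moment is $n=ka/2\asymp k/\log k$. Then $\|\mu_i\|\le k/2$. By (9) and Lemma 1, $\operatorname{dist}(\mu_0,\mu_1)^2\le ke^{-20L}=o(1)$.

Write $\int x^\alpha d\mu_i=nt_i^\beta$. Then $t_i\in[a,L]$ and $\log(t_1/t_0)\ge1.5$. The function $\psi_i(x)=x\big((x/t_i)^\beta-1\big)/\beta$ has $\int\psi_i\,d\mu_i=0$, and $|\psi_i|\le L^2/a$ on $[a,L]$.

By Chebyshev's inequality, with probability $1-o(1)$ we have $\|\lambda^i\|_1=n(1+o(1))$ and $\sum_j\psi_i(\lambda^i_j)=o(n)$. On this event,
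$$H_\alpha(\lambda^i)=\log\frac{\|\lambda^i\|_1}{t_i}-\frac1\beta\log\Big(1+\beta\,\frac{\sum_j\psi_i(\lambda^i_j)}{\|\lambda^i\|_1}\Big)=\log\frac n{t_i}+o(1).$$
The testing principle gives $S_\alpha\ge n/4\ge cR$.

### 5.5 Orders $\alpha\ge3/2$ with $X>X_0$

We will choose a small constant $c_0$ and then a large constant $X_0$. The constants $c,C$ below depend on neither.

We have $X^{-\alpha}/3\le v\le X^{-\alpha}\le\min(E/2,1/4)$. Equality holds in (1), so
$$\theta^h\le e^{v-E}\le e^{-\varepsilon\alpha/3}.\tag{10}$$
Since $\theta\ge1/k$, this gives $h\ge c/\log k$.

**The priors.** Put $\kappa=e^{v-E-10h}\in[C^{-\alpha},1)$, and take $A=\delta\kappa$ and $B=\gamma\kappa$. By (b), $\|\rho_0\|\le\kappa\|\rho_1\|$. Equality in (1) gives
$$a=\frac{L\,\Psi\kappa^{1/h}}{81m^2d^2}=\frac{e^{-9}\beta^2L^2}{81m^2d^2}\,\theta,\qquad\text{so}\quad c\theta\le a\le\theta .$$
Since $a/x\le y/\Lambda_-$, $x/L\le z/\Lambda_+$ and $\gamma A=\delta B\le h$, Lemma 5 gives
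$$\int(a/x)^\alpha d\rho_i\le6h,\qquad\int(x/L)^\alpha d\rho_i\le6h.\tag{11}$$
Put $\xi=h+v\le1/2$ and define
$$\mu_i=Zx^{-\alpha}\rho_i+\frac k4[c_0a],\qquad Z=\frac{k(c_0a)^\alpha}{\kappa\xi}.$$

By (11), $\|\mu_i\|\le3k/8$ if $c_0$ is small. Also $Z\le(Cc_0)^\alpha X^\alpha P_0$ and $L\ge\alpha$. So (9) gives
$$\operatorname{dist}(\mu_0,\mu_1)^2\le4(Cc_0)^\alpha X^{2\alpha}e^{-20L}\le10^{-4}.$$

**The entropy gap.** Put $Z_1=Z\|\rho_1\|\in[Z,4Z]$. The power sum $\|\lambda\|_\alpha^\alpha$ has mean at least $Z_1$ under $\mu_1$, and at most $\kappa Z_1(1+\xi)$ under $\mu_0$. By (11), its variance is at most $C\xi ZL^\alpha$. For large $X_0$,
$$\frac{C\xi ZL^\alpha}{(\kappa\xi Z)^2}\le\Big(\frac{C(1+\log X)}{c_0X}\Big)^\alpha\le\frac1{100}.$$
So each of the following holds with probability at least $0.99$:
$$\|\lambda^0\|_\alpha^\alpha\le\kappa Z_1(1+2\xi),\qquad\|\lambda^1\|_\alpha^\alpha\ge Z_1(1-\xi).\tag{12}$$

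The norms $\|\lambda^i\|_1$ have a common mean $n\ge kc_0a/4\ge cc_0R\ge cc_0k^{1/3}$, and variance at most $Ln$. So with probability $1-o(1)$,
$$\alpha\log(\|\lambda^i\|_1/n)=O(k^{-1/7}\log k)=o(h).$$
These events give a deterministic lower bound for $\beta H_\alpha(\lambda^0)$ and a deterministic upper bound for $\beta H_\alpha(\lambda^1)$. The first exceeds the second by at least
$$\log\frac{1-\xi}{\kappa(1+2\xi)}-o(h)\ \ge\ E+6h-5v-o(h).$$
If $v\le h$, this is more than $E=2\varepsilon\beta$. The testing principle then gives $S_\alpha\ge n/4\ge cc_0R$.

**The case $v>h$: add one atom.** Now $h<X^{-\alpha}\le1/X_0$. Hence $\alpha,X\le1/h$, $L\le h^{-2}$ and $P_0\le h^{-2\alpha}$. Put $t=\theta^{1/3}$. For large $X_0$, (10) gives
$$a\le t\le e^{-\varepsilon\alpha/(9h)}\le h^{10\alpha}.$$
Replace $\mu_1$ by $\mu_1+\mu'$, where
$$\mu'=Yt^{-\alpha}[t],\qquad Y=10vZ_1\le C^\alpha k(c_0a)^\alpha\le(Cc_0)^\alpha P_0 .$$

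The mass of $\mu'$ is at most $k(Ct^2)^\alpha\le k/8$. Its first moment is at most $C^\alpha tn\le hn/\alpha$, which raises $\alpha\log\|\lambda^1\|_1$ by at most $h$, up to the same $o(h)$ fluctuation. It raises the mean of the power sum by $10vZ_1$, and the variance bound $C\xi ZL^\alpha$ still holds.

Since $\xi\le2v$, the second bound in (12) improves to $Z_1(1+8v)$. As $v$ is small, the gap is now at least
$$\log\frac{1+8v}{\kappa(1+4v)}-h-o(h)\ \ge\ E+v+9h-o(h)\ >\ E .$$

It remains to show that the added atom cannot be detected. The $j$th term of $\operatorname{dist}(\mu_1,\mu_1+\mu')^2$ is at most
$$\min\Big\{q_j(\mu'),\ \frac{q_j(\mu')^2}{q_j(\mu_1)}\Big\},\qquad\text{and}\qquad q_j(\mu')\le\frac{Yt^{j-\alpha}}{j!}.$$
Let $r$ be the integer nearest to $\alpha$. Then $|r-\alpha|\le2h$, and $|j-\alpha|\ge1/2$ for $j\ne r$.

- **For $j>r$,** the term is at most $Y\sqrt t/j!$.

- **For $j<r$,** the atom at $c_0a$ gives $q_j(\mu_1)\ge k(c_0a)^j/(4e\,j!)$. Since $c_0a\le t^3$, the term is at most
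$$C^\alpha Y(c_0a/t^2)^{\alpha-j}/j!\le C^\alpha Y\sqrt t/j!.$$

- **For $j=r$,** the atom at $x_0$ gives $q_r(\mu_1)\ge Zx_0^{r-\alpha}/(e\,r!)$. Since $t,x_0\in[a,1]$, the term is at most $CvYa^{-6h}/r!$. Here $vY\le(Cc_0\alpha)^\alpha$ and $r!\ge(c\alpha)^\alpha$. Equality in (1) gives
$$a^{-h}\le Ce^E(e\beta^2L/\Psi)^h\le Ce^E(e^3h^{-6})^h\le C^\alpha .$$
So this term is at most $(Cc_0)^\alpha$.

In total,
$$\operatorname{dist}(\mu_1,\mu_1+\mu')^2\le(Cc_0)^\alpha+(Ch^3)^\alpha\le1/100$$
for small $c_0$ and large $X_0$. By the triangle inequality, the two count laws are within total variation $0.11+o(1)$. The testing principle again gives $S_\alpha\ge n/4\ge cc_0R$.

Sections 4.2–4.4 prove the upper bound for every order. Sections 5.1, 5.4 and 5.5 prove the lower bound for every order. All constants depend only on $\varepsilon$, so the theorem is proved. ∎
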